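\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{abstract}
Let $(X,\omega)$ be a closed symplectic $4$-manifold in which $[\omega]$ is the canonical class. Evans and Smith, proving a conjecture of Khodorovskiy, showed that if $b_2^+(X)>1$ then only finitely many of the rational homology balls $B_{p,q}$ embed symplectically in $X$. We remove the hypothesis on $b_2^+$. An embedded $B_{p,q}$ always has length at most $6c_1^2+2$, and an embedded $B_n=B_{n,1}$ always has $n\le 4c_1^2+3$. Each bound is attained precisely when $c_1^2\le 4$. As a consequence we obtain a sharp linear bound for T-singularities on rational surfaces with ample canonical class.
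\end{abstract}

\title[Sharp bounds on embeddings of rational homology balls]{Sharp Bounds on Embeddings of Rational Homology Balls in Symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The rational blow-down of Fintushel and Stern \cite{FS}, extended by Park \cite{Pa}, cuts a chain of spheres out of a $4$-manifold and glues in a rational homology ball. The chains are indexed by coprime integers $p>q>0$. Expand
\[
\frac{p^2}{pq-1}=b_1-\cfrac{1}{b_2-\cfrac{1}{\cdots-\cfrac{1}{b_\ell}}}=:[b_1,\dots,b_\ell],\qquad b_i\ge2 .
\]
The \emph{Wahl chain} $C_{p,q}$ consists of spheres $S_1,\dots,S_\ell$ with $S_i^2=-b_i$. It is the exceptional set of the minimal resolution of the Wahl singularity $\frac1{p^2}(1,pq-1)$. The ball $B_{p,q}$ is the Milnor fiber of the $\Q$-Gorenstein smoothing of this singularity \cite{Wa}, and we call $\ell$ its \emph{length}. There are finitely many balls of each length. The balls of Fintushel and Stern are $B_n=B_{n,1}$, of length $n-1$. Symington \cite{Sy} carried out the rational blow-down symplectically, and Khodorovskiy \cite{Kh2} introduced the reverse operation, the symplectic rational blow-up.

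This paper concerns the following question: \textbf{how long can a symplectically embedded $B_{p,q}$ be?} For a general symplectic form there is no bound \cite{EU}. We therefore assume, in imitation of a complex surface with ample canonical class, that
\[
[\omega]=K_X:=-c_1(X,\omega)\quad\text{in }H^2(X;\R),
\]
and we write $k=c_1^2(X,\omega)$, a positive integer.

Khodorovskiy \cite{Kh1} conjectured that if also $b_2^+(X)>1$, then $B_n$ does not embed for large $n$. She excluded certain types of embeddings when $n\ge k+2$ and $\pm K_X$ are the only Seiberg-Witten basic classes. Evans and Smith proved the conjecture in the following form.

\begin{thm}[\cite{ES}]\label{thm:ES}
Suppose $[\omega]=K_X$ and $b_2^+(X)>1$. A symplectically embedded $B_{p,q}$ has $\ell\le4k+7$, and a symplectically embedded $B_n$ has $n\le 2k+2$.
\end{thm}

Rana and Urz\'ua \cite{RU} independently obtained the optimal bound $\ell\le 4k+1$ for non-rational projective surfaces with one Wahl singularity and ample canonical class. Reyes and Urz\'ua \cite[Section 3]{ReU} note that the argument of \cite{ES} can be modified to give $4k+1$ too, and that by work of Chen and Zhang it applies whenever the rational blow-up is not a rational surface.

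These results leave out the case in which $b_2^+(X)=1$ and the rational blow-up is rational. This is the case of the surfaces of Lee and Park \cite{LP} and of many small exotic $4$-manifolds. It is raised as an open problem in \cite{ES}, \cite{ReU} and \cite{FRU}. For algebraic surfaces, finiteness follows from Alexeev's theorem \cite{Al}, but the inequalities of \cite{RU} in the rational case involve the degree of the chain in a minimal model as well as $k$. For symplectic manifolds we know of no earlier proof of finiteness. Our main theorem makes no assumption on Betti numbers or basic classes.

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with $[\omega]=K_X$, and let $k=c_1^2(X,\omega)$. Suppose that $B_{p,q}$, of length $\ell$, embeds symplectically in $X$.
\begin{enumerate}
\item We have $\ell\le 6k+2$. If the ball is $B_n$, then $n\le 4k+3$.
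\item If $k\ge5$, then $\ell\le 5k+3$. If moreover the ball is $B_n$, then $n\le 3k+4$.
\item If $b_2^+(X)>1$, which is automatic for $k\ge10$, then $\ell\le 4k+1$.
\end{enumerate}
\end{thm}

Part (3) is the bound indicated in \cite{ReU}, and we include it because our method gives a short proof. By part (2), equality in (1) requires $k\le4$. For each such $k$ it occurs.

\begin{thm}\label{thm:sharp}
Let $k\in\{1,2,3,4\}$. There is a closed symplectic $4$-manifold with $[\omega]=K_X$ and $c_1^2=k$ that contains a symplectically embedded ball of length $6k+2$, namely
\[
B_{31,7},\qquad B_{120,19},\qquad B_{305,37},\qquad B_{622,61}
\]
respectively. There is also one that contains a symplectically embedded $B_{4k+3}$.
\end{thm}

In particular, both inequalities of Theorem~\ref{thm:ES} fail when $b_2^+=1$. We do not determine the exact maximum of $\ell$ or $n$ for any $k\ge5$.

Recall that a \emph{T-singularity} is a Du Val singularity or a quotient singularity $\frac1{dp^2}(1,dpq-1)$ with $d\ge1$ \cite{KSB}. The next statement answers Problem (2) of \cite[Section 3]{ReU}. It allows rational surfaces and any number of singular points.

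\begin{cor}\label{cor:T}
Let $W$ be a normal complex projective surface with only T-singularities and $K_W$ ample. If a point of type $\frac1{dp^2}(1,dpq-1)$ has $r$ curves in its minimal resolution, then
\[
r-d\le 6K_W^2+1 .
\]
Equality occurs for each $K_W^2\in\{1,2,3,4\}$.
\end{cor}

As in \cite{Kh1} and \cite{ES}, we study holomorphic $(-1)$-spheres in the rational blow-up. Those papers count the spheres that are contracted on the way to a minimal model with nef canonical class, and in the rational case there is no such model. We work instead with the class $D=2K+T$, where $T$ is the chain with its terminal string of $(-2)$-spheres removed. Wall-crossing shows that $D$ is effective, which is the symplectic counterpart of the formula $h^0(2K_W)=K_W^2+\chi(\mathcal O_W)$. Moreover $D^2=4k+1-\ell$, so bounding $\ell$ amounts to measuring the failure of $D$ to be nef. This failure is caused by a single sphere, which forms one of the two ``long diagrams'' found by Rana and Urz\'ua \cite{RU} in a different way. The use of adjoint classes of the form $2K+T$ is classical in the study of rational curves on rational surfaces; see \cite{MM}.

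Section~\ref{sec:background} collects the background and derives Corollary~\ref{cor:T} from the two theorems. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in five steps, and Section~\ref{sec:examples} constructs the examples of Theorem~\ref{thm:sharp}.

\section{Background}\label{sec:background}

\subsection{The balls $B_{p,q}$ and their chains}\label{sec:wahl}

A symplectic embedding of $B_{p,q}$ means one of a compact Milnor fiber, of any size, with its Liouville structure. The upper bounds use only that the image is a rational homology ball whose boundary is convex and contactomorphic to the link of the singularity.

Inside brackets, $2^m$ denotes a string of $m$ twos. Wahl chains are exactly the chains obtained from $[4]$ by the two moves
\begin{equation}\label{eq:moves}
[b_1,\dots,b_\ell]\ \longmapsto\ [2,b_1,\dots,b_{\ell-1},b_\ell+1]\quad\text{or}\quad[b_1+1,b_2,\dots,b_\ell,2];
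\end{equation}
see \cite[Proposition 3.11]{KSB}. Reversing the chain exchanges $q$ and $p-q$ and does not change the ball. By induction on the moves there are integers $t_1,\dots,t_\ell$, strictly between $0$ and $p$, such that
\begin{equation}\label{eq:t}
b_it_i=t_{i-1}+t_{i+1},\qquad t_0=t_{\ell+1}=p,\qquad \{t_1,t_\ell\}=\{q,p-q\}.
\end{equation}
Put $a_i=1-t_i/p$. From \eqref{eq:moves} and \eqref{eq:t} we get
\begin{equation}\label{eq:wahl}
0<a_i<1,\qquad a_1+a_\ell=1,\qquad \sum(b_i-2)=\ell+1,\qquad \sum a_i(b_i-2)=\ell .
\end{equation}

If $\ell\ge2$, exactly one end of the chain is a $2$. We always order the chain so that
\[
b_1=\dots=b_s=2<b_{s+1},\qquad 1\le s<\ell .
\]
Undoing the last $s$ moves shows that there are two possibilities:
\begin{equation}\label{eq:ends}
\ell=s+1\text{ and }b_\ell=s+4,\qquad\text{or}\qquad \ell>s+1\text{ and }b_\ell=s+2 .
\end{equation}
The first is the case of the balls $B_n$, with $n=s+2$.

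When the $S_i$ are holomorphic spheres in an almost-complex $4$-manifold with canonical class $K$, we set
\begin{equation}\label{eq:LT}
L=K+\sum_{i=1}^\ell a_iS_i,\qquad T=S_{s+1}+\dots+S_\ell .
\end{equation}
Since $K\cdot S_i=b_i-2$, we have $L\cdot S_i=0$ and $L^2=L\cdot K=K^2+\ell$.

\subsection{Pseudo-holomorphic curves and Seiberg-Witten invariants}\label{sec:sw}

Fix a closed symplectic $4$-manifold with canonical class $K$ and a compatible almost-complex structure $J$. We identify homology and cohomology by Poincar\'e duality. A \emph{curve} is the image of a simple $J$-holomorphic map from a closed connected surface. Distinct curves intersect positively. A curve $\Sigma$ whose domain has genus $g$ satisfies $\Sigma^2+K\cdot\Sigma\ge2g-2$, with equality exactly when it is embedded \cite{MS}.

\begin{defn}
A class is \emph{effective} if it is a finite, possibly empty, sum of curves, called its components. A class is \emph{nef} if it pairs non-negatively with every curve.
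\end{defn}

We use two consequences of positivity of intersections repeatedly. An effective class that pairs non-negatively with its own components is nef. If an effective class pairs negatively with a curve $\Sigma$, then $\Sigma$ is one of its components and $\Sigma^2<0$.

When $b_2^+=1$ we also have the \emph{light cone lemma}: two classes of non-negative square and positive area pair non-negatively, and they pair to zero only if they are proportional and of square zero.

For an integral class $\alpha$ let $d(\alpha)=\frac12(\alpha^2-K\cdot\alpha)$. Let $SW(\alpha)$ be the Seiberg-Witten invariant of the canonical $spin^c$ structure twisted by $\alpha$, computed in Taubes' chamber if $b_2^+=1$.

\begin{thm}\label{thm:sw}
\leavevmode
\begin{enumerate}
\item \textup{(Taubes \cite{Ta1,Ta2}; see also \cite{LL2}.)} We have $SW(0)=\pm1$. If $SW(\alpha)\ne0$, then $\alpha$ is effective. If also $d(\alpha)\ge1$, a component can be made to pass through any given point. If $b_2^+>1$, then $SW(K)=\pm1$.
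\item \textup{(Wall-crossing \cite{KM,LL1}.)} Suppose $b_2^+=1$ and $d(\alpha)\ge0$. If $b_1=0$, at least one of $SW(\alpha)$ and $SW(K-\alpha)$ is non-zero. If $b_1=2$ and the cup product on $H^1(\,\cdot\,;\R)$ vanishes, then $SW(K-\alpha)=\pm SW(\alpha)$.
\end{enumerate}
\end{thm}

\subsection{From singular surfaces to symplectic embeddings}

The following construction is known; see \cite[Section 1]{ES} and \cite[Section 2]{ReU}.

\begin{prop}\label{p:smooth}
Let $W$ be a normal projective surface with only T-singularities and $K_W$ ample, with a point of type $\frac1{dp^2}(1,dpq-1)$. Then $B_{p,q}$ embeds symplectically in a closed symplectic manifold $(X,\omega)$ with $[\omega]=K_X$ and $c_1^2(X,\omega)=K_W^2$.
\end{prop}

\begin{proof}
Take an orbifold K\"ahler form in the class $K_W$. By the equivariant Darboux theorem, each singular point has a neighborhood symplectomorphic to the quotient of a round ball. The Milnor fiber of a $\Q$-Gorenstein smoothing of the point is a Stein filling of its link, with torsion canonical class. After scaling it down and attaching a collar, we can glue it in place of that neighborhood.

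On the resulting manifold, the real classes $[\omega]$ and $K_X$ both vanish on the Milnor fibers and both agree with $K_W$ on the complement. The links are rational homology spheres, so $[\omega]=K_X$ and $K_X^2=K_W^2$.

Finally, the given point is the quotient of $xy=z^{dp}$ by $\Z/p$. The deformation $xy=z^{dp}+\epsilon z^p$ has the singularity $\frac1{p^2}(1,pq-1)$ at the origin. Smoothing this in turn exhibits $B_{p,q}$ as a Stein subdomain of the Milnor fiber.
\end{proof}

The chain of $\frac1{dp^2}(1,dpq-1)$ arises from a chain of length $d$ by the same sequence of moves \eqref{eq:moves} that produces $C_{p,q}$ from $[4]$ \cite[Proposition 3.11]{KSB}. Hence $\ell=r-d+1$, and the inequality of Corollary~\ref{cor:T} follows from Theorem~\ref{thm:main}(1). The surfaces that give equality are built in Section~\ref{sec:examples}.

\section{Proof of the Main Theorem}\label{sec:proof}

Let $(X,\omega)$ and $B_{p,q}$ be as in Theorem~\ref{thm:main}. We may assume $\ell\ge2$. In \textit{Step 1} we construct the rational blow-up. In \textit{Step 2} we show that $D=2K+T$ is effective and is negative on at most one curve. In \textit{Step 3} we correct $D$ to a nef class $P$, and express $\ell$ in terms of $P^2$ and an integer $\delta$. In \textit{Step 4} we bound $\delta$, which proves parts (1) and (3). In \textit{Step 5} we bound $P^2$ from below, which proves part (2).

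\subsection{Step 1}

The next proposition is a version of the set-up in \cite{ES}.

\begin{prop}\label{p:blowup}
There is a closed symplectic $4$-manifold $X'$, with canonical class $K$ and a compatible almost-complex structure $J$, that contains a $J$-holomorphic chain $C_{p,q}$ near which $J$ is integrable, and has the following properties.
\begin{enumerate}
\item[(a)] $X'$ has the same $b_1$ and $b_2^+$ as $X$, while $b_2^-(X')=b_2^-(X)+\ell$ and $K^2=k-\ell$.
\item[(b)] $L\cdot\Sigma>0$ for every curve $\Sigma$ other than the $S_i$. In particular $L$ is nef.
\item[(c)] Every curve $\Sigma$ with $\Sigma^2<0$, other than the $S_i$, is a \emph{$(-1)$-sphere}: an embedded sphere with $\Sigma^2=K\cdot\Sigma=-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\subset X$ be the embedded ball, and let $G=\Z/p^2$. The contact form on $\partial U$ is a positive function times the standard form on $S^3/G$. So it is the form induced on the boundary of a star-shaped domain $\Omega\subset\C^2/G$. Replacing $U$ by $\Omega$ gives a symplectic orbifold $(\hat X,\hat\omega)$. Let $X'$ be its minimal resolution. Then (a) follows from the Mayer-Vietoris sequence and the formula $K^2=2\chi+3\sigma$.

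Let $V_r\subset X'$ be the preimage of $\{|z|\le r\}/G$, and fix $\epsilon$ so small that $V_{3\epsilon}$ lies over the interior of $\Omega$. Let $J$ be the standard complex structure on $V_{3\epsilon}$, and let it be $\hat\omega$-compatible elsewhere. Choose a smooth convex function $\phi$ that is constant on $[0,\epsilon^2]$, has $\phi'>0$ on $(\epsilon^2,\infty)$, and has $\phi(x)=x$ for $x\ge4\epsilon^2$. Define a closed form $\omega_0$ on $X'$ to be $\frac i2\partial\bar\partial\phi(|z|^2)$ on $V_{3\epsilon}$ and $\hat\omega$ elsewhere. It vanishes on $V_\epsilon$ and is compatible with $J$ outside $V_\epsilon$.

The classes $[\omega_0]$ and $L$ both vanish on the $S_i$, and both restrict to $K_X$ on $X\setminus U$. Since $\partial U$ is a rational homology sphere, $[\omega_0]=L$. The only closed curves in $V_{3\epsilon}$ are the $S_i$, so any other curve has positive $\omega_0$-area. This proves (b).

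The resolution of $\C^2/G$ has an ample divisor supported on the chain. Cutting off a positively curved metric on its line bundle gives a closed $(1,1)$-form $\eta$ that is supported in $V_{2\epsilon}$ and positive on a neighborhood of $V_\epsilon$. For small $c>0$, the form $\omega_0+c\eta$ is symplectic and compatible with $J$.

Finally, choose $J$ generic outside $V_{3\epsilon}$. Every curve $\Sigma$ other than the $S_i$ meets this region and so is regular \cite{MS}. If its domain has genus $g$, its index $2(g-1-K\cdot\Sigma)$ is therefore non-negative. Together with adjunction this gives $\Sigma^2\ge g-1$. If $\Sigma^2<0$, then $g=0$ and both inequalities are equalities, which proves (c).
\end{proof}

From now on we work in $X'$. Note that $L^2=L\cdot K=k$.

\subsection{Step 2}

Define
\[
D=2K+T .
\]
By \eqref{eq:wahl} and adjunction, $K\cdot T=\ell+1$ and $T^2=-\ell-3$. Hence
\begin{equation}\label{eq:D}
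D^2=4k+1-\ell,\qquad K\cdot D=2k+1-\ell,\qquad d(D)=k .
\end{equation}
Writing $\one$ for an indicator, we also have
\begin{equation}\label{eq:DS}
D\cdot S_i=\begin{cases}0,& i<s,\\ 1,& i=s,\\ b_i-2-\one_{i=s+1}-\one_{i=\ell},& i>s.\end{cases}
\end{equation}
All of these numbers are non-negative, by \eqref{eq:ends}.

\begin{lemma}\label{l:eff}
The class $K$ is effective, unless $b_2^+(X)=1$ and $b_1(X)=0$. In all cases $D$ is effective.
\end{lemma}

\begin{proof}
If $b_2^+>1$, then $K$ is effective by Theorem~\ref{thm:sw}(1). Suppose $b_2^+=1$. Then $b_1$ is even, and
\begin{equation}\label{eq:k9}
0<k=9-4b_1(X)-b_2^-(X).
\end{equation}
If $b_1>0$, this forces $b_1=2$ and $b_2^-(X)=0$, so the orthogonal complement of the chain in $H^2(X';\R)$ is positive definite. A product of two classes in $H^1(X';\R)$ vanishes on spheres and has square zero, so it is zero. Theorem~\ref{thm:sw} then gives $SW(K)=\pm1$, and $K$ is effective.

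If $K$ is effective, so is $D$. It remains to treat $b_2^+=1$ and $b_1=0$. We have $L\cdot(K-D)=-k<0$, so $K-D$ is not effective. Since $d(D)\ge0$, Theorem~\ref{thm:sw} shows that $D$ is effective.
\end{proof}

\begin{prop}\label{p:A}
There is at most one curve $A$ with $D\cdot A<0$. If it exists, it is a $(-1)$-sphere with $D\cdot A=-1$. It meets the chain in exactly two points, transversally. One of them lies on a sphere $S_j$ with $j>s$, and the other is as follows.
\begin{itemize}
\item Type I: it lies on $S_s$, and $s\ge2$.
\item Type II: it lies on $S_1$, and $j<\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Let $D\cdot A<0$. By \eqref{eq:DS}, $A$ is not in the chain. Since $D$ is effective, $A^2<0$ and $D-A$ is effective. So $A$ is a $(-1)$-sphere, and $D\cdot A=-2+T\cdot A$ gives $T\cdot A\le1$. On the other hand $0<L\cdot A=-1+\sum a_iS_i\cdot A$, so $\sum S_i\cdot A\ge2$. Thus $A$ meets $S_1\cup\dots\cup S_s$.

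Suppose that $A\cdot(S_1+\dots+S_s)\ge2$. Let $i\le i'$ be the least and greatest indices, at most $s$, of spheres that meet $A$. The class $M=A+S_i+\dots+S_{i'}$ is nef, and $M\cdot A\ge1$. By \eqref{eq:DS}, $D\cdot M\le0$. Hence $(D-A)\cdot M<0$, a contradiction. So $A$ meets exactly one sphere $S_i$ with $i\le s$, and meets it once. It follows that $T\cdot A=1$ and $D\cdot A=-1$.

If $1<i<s$, the class $M=2A+S_{i-1}+2S_i+S_{i+1}$ is nef and has $D\cdot M\le-2+1<0$. So $i=1$ or $i=s$. If $i=1$ and $j=\ell$, then $L\cdot A=-1+a_1+a_\ell=0$, which is impossible. This gives the two types.

Finally, suppose that $A$ and $A'$ are two such curves, meeting $S_i$ and $S_{i'}$ with $i\le i'\le s$. Then $M=A+S_i+\dots+S_{i'}+A'$ is nef, and again $D\cdot M\le-2+1<0$.
\end{proof}

\subsection{Step 3}

If there is no curve $A$, put $\delta=0$ and $P=D$. Otherwise define $\delta$ and a chain of spheres $G_0,\dots,G_\delta$ by
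\[
\begin{array}{lll}
\text{Type I:}&\delta=1,&(G_0,G_1)=(A,S_s),\\[2pt]
\text{Type II:}&\delta=s,&(G_0,\dots,G_s)=(A,S_1,\dots,S_s).
\end{array}
\]
For $0\le h\le\delta$ let $E_h=G_0+\dots+G_h$, and set
\[
P=D-\sum_{h=0}^{\delta-1}E_h .
\]
The classes $E_h$ are pairwise orthogonal, and $E_h^2=K\cdot E_h=-1$. Also $D\cdot E_h=-1$ for $h<\delta$, while $D\cdot E_\delta=0$. So $P$ is orthogonal to every $E_h$, and therefore to every $G_h$. For $i>s$ we have $S_i\cdot E_h=\one_{i=j}$ when $h<\delta$, and $S_i\cdot E_\delta=\one_{i=j}+\one_{i=s+1}$. Thus, when $A$ exists,
\begin{equation}\label{eq:PS}
P\cdot S_i=\begin{cases}0,& i\le s,\\ b_i-2-\one_{i=s+1}-\one_{i=\ell}-\delta\,\one_{i=j},& i>s.\end{cases}
\end{equation}
In all cases $P\cdot D=P^2$, and \eqref{eq:D} gives
\begin{equation}\label{eq:key}
\ell=4k+1+\delta-P^2,\qquad \ell=2k+1+\delta-K\cdot P,\qquad P^2-K\cdot P=2k .
\end{equation}

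\begin{prop}\label{p:nef}
The class $P$ is effective and nef. In particular $P^2\ge0$.
\end{prop}

\begin{proof}
If $\delta=0$, this is Lemma~\ref{l:eff} together with the absence of $A$. Let $\delta\ge1$.

Write $D=D_1+D_2$, where $D_1$ collects the components equal to one of $G_0,\dots,G_{\delta-1}$. These curves span a negative definite lattice. Write $D_1-\sum_{h<\delta}E_h=Q_+-Q_-$, where $Q_\pm$ are effective combinations of these curves with no common component. Then $P=D_2+Q_+-Q_-$. Since $P\cdot Q_-=0$, we get $Q_-^2=(D_2+Q_+)\cdot Q_-\ge0$. So $Q_-=0$, and $P$ is effective.

Now suppose that $P\cdot\Sigma<0$ for a curve $\Sigma$. Then $\Sigma^2<0$. By \eqref{eq:PS}, either $\Sigma=S_j$, or $\Sigma$ is a $(-1)$-sphere different from $A$.

In the second case $D\cdot\Sigma\ge0$ by Proposition~\ref{p:A}, so $\Sigma$ meets some $G_h$ with $h<\delta$. Then $\Sigma+E_h$ is nef. But $P\cdot(\Sigma+E_h)<0$, which contradicts the effectivity of $P$.

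Now let $\Sigma=S_j$. If $j=\ell$, then $A$ has type I, so $\delta=1$ and $s\ge2$, and \eqref{eq:ends} gives $P\cdot S_\ell\ge s-2\ge0$. So $j<\ell$. Put $m=S_j\cdot E_\delta=1+\one_{j=s+1}$. The inequality $P\cdot S_j<0$ says that $b_j\le\delta+m$. The effective class
\[
M=S_j+E_0+\dots+E_{\delta-1}+mE_\delta
\]
is orthogonal to every $G_h$, and $M\cdot S_j=-b_j+\delta+m^2\ge0$. So $M$ is nef. But $P\cdot M=P\cdot S_j<0$, again a contradiction.
\end{proof}

\subsection{Step 4}

It remains to bound $\delta$, which can exceed $1$ only in type II. In that case
\[
R=A+S_1+\dots+S_j
\]
is a cycle of spheres that does not contain $S_\ell$. By \eqref{eq:ends} and \eqref{eq:PS} we have $P\cdot S_\ell=s-1$. Since $P$ is nef and vanishes on $A,S_1,\dots,S_s$, it follows that
\begin{equation}\label{eq:PR}
P\cdot R\le P\cdot T-(s-1).
\end{equation}

\begin{lemma}\label{l:delta}
In all cases $\delta\le2k+1$.
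\end{lemma}

\begin{proof}
We may assume that $A$ has type II, so that $\delta=s$. We claim that $K+R$ is effective. This is clear if $K$ is effective. Otherwise $b_2^+=1$ and $b_1=0$. Each sphere in the cycle $R$ meets the rest of it twice, so $d(K+R)=\frac12(K+R)\cdot R=0$ by adjunction. The class $K-(K+R)=-R$ has negative area and so is not effective. The claim now follows from Theorem~\ref{thm:sw}.

By \eqref{eq:key}, $P\cdot(K+T)=P\cdot D-P\cdot K=2k$. Hence, by \eqref{eq:PR},
\[
0\le P\cdot(K+R)\le 2k-(s-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
By \eqref{eq:key} and Proposition~\ref{p:nef}, $\ell\le4k+1+\delta$. Lemma~\ref{l:delta} then gives $\ell\le6k+2$. For the ball $B_n$ we have $\ell=s+1$, so type II cannot occur and $\delta\le1$. Hence $n=\ell+1\le4k+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
By \eqref{eq:k9}, $k\ge10$ implies $b_2^+>1$. If $b_2^+>1$, then $K$ is effective, so $K\cdot P\ge0$, and \eqref{eq:key} gives
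\begin{equation}\label{eq:pg}
\ell\le2k+1+\delta .
\end{equation}
This suffices if $\delta\le1$, so assume that $A$ has type II.

We claim that $P\cdot R\ge1$. Otherwise $P\cdot S_i=0$ for all $i\le j$. Consider the effective class $M=R+E_0+\dots+E_s$. It is orthogonal to $A,S_1,\dots,S_s$. For $s<i\le j$, \eqref{eq:PS} gives
\[
M\cdot S_i=2-b_i+\one_{i=s+1}+(s+1)\one_{i=j}=\one_{i=j}.
\]
So $M$ is nef. By \eqref{eq:PS} again, $K\cdot R=-1+(1+s)=s$, so $K\cdot M=-1$. This contradicts the effectivity of $K$ and proves the claim.

By \eqref{eq:key}, $P\cdot T=P^2-2K\cdot P=\ell-1-s$. So \eqref{eq:PR} and the claim give $2s\le\ell-1$. Combining this with \eqref{eq:pg} yields $\ell\le4k+1$.
\end{proof}

\subsection{Step 5}

We now prove part (2), so let $k\ge5$. If $b_2^+>1$, it follows from part (3) and from \eqref{eq:pg}, which for $B_n$ gives $n\le2k+3$. If $s\le2$, it follows from $\ell\le4k+1+\delta\le4k+3$ and, for $B_n$, from $n=s+2$.

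In view of \eqref{eq:k9}, we may therefore assume that $b_2^+=1$, $b_1=0$ and $s\ge3$. Then $P\cdot S_\ell\ge s-2>0$. We will show that
\begin{equation}\label{eq:P2}
P^2\ge k-1 .
\end{equation}
By \eqref{eq:key} this gives $\ell\le3k+2+\delta$. Part (2) follows, since $\delta\le2k+1$ in general and $\delta\le1$ for $B_n$.

\begin{lemma}
If $P^2>0$, then \eqref{eq:P2} holds.
\end{lemma}

\begin{proof}
Let $P=P_1+P_2$ with $P_1,P_2$ effective and non-zero. If $P_1\cdot P_2\le0$, then both $P_i^2=P\cdot P_i-P_1\cdot P_2$ are non-negative, and one of them is positive. This contradicts the light cone lemma, so $P_1\cdot P_2\ge1$.

We can therefore build up $P$ one component at a time, so that each new curve has intersection at least $1$ with the sum of the previous ones. By adjunction, the inequality $Q^2+K\cdot Q\ge-2$ holds for the first curve and is preserved at each stage. So $P^2+K\cdot P\ge-2$. Adding $P^2-K\cdot P=2k$ gives \eqref{eq:P2}.
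\end{proof}

For the rest of this step we suppose that $P^2=0$, and we derive a contradiction.

\begin{lemma}
The manifold $X'$ is rational, and $P=kF$, where $F$ is an embedded $J$-holomorphic sphere of square zero. Moreover $\delta\ge1$ and $\ell=4k+1+\delta$.
\end{lemma}

\begin{proof}
We have $d(P)=k$ and $P\cdot(K-P)=-2k<0$. So $K-P$ is not effective, and by Theorem~\ref{thm:sw} we can represent $P$ with a component through any given point. There are only countably many curves of negative square, so some such component $F$ has $F^2\ge0$. Since $P$ is nef and $P^2=0$, we have $P\cdot F=0$. By the light cone lemma, $F^2=0$ and $F$ is a positive multiple of $P$. Thus $K\cdot F<0$, and by adjunction $F$ is an embedded sphere with $K\cdot F=-2$.

By McDuff's theorem \cite{Mc}, $X'$ is a blow-up of an $S^2$-bundle with fiber $F$. It is rational because $b_1=0$. Since $K\cdot P=-2k$, we get $P=kF$. If $\delta=0$, then $P\cdot S_s=1$, which is not divisible by $k$. The formula for $\ell$ is \eqref{eq:key}.
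\end{proof}

Call a curve \emph{vertical} if it is orthogonal to $F$. The curves $A,S_1,\dots,S_s$ are vertical, and $S_\ell$ is not. From $P\cdot F=0$ we get $T\cdot F=4$. The case $k=5$ will require a singular fiber.

\begin{lemma}\label{l:fiber}
If $k=5$, there are $(-1)$-spheres $\Sigma_1,\Sigma_2$ with $\Sigma_1+\Sigma_2=F$ that are disjoint from $A$ and from all vertical $S_i$.
\end{lemma}

\begin{proof}
The lattice $\Lambda=F^\perp/\Z F$ is the standard diagonal negative definite lattice, of rank $8-k+\ell=24+\delta$. Up to sign, $E_0,\dots,E_\delta$ are members of its standard basis. Their orthogonal complement $\Lambda'$ is thus standard of rank $23$.

Apart from $G_1,\dots,G_\delta$, the chain has $\ell-\delta=21$ spheres, and they form at most two subchains. Suppose $m$ of them are not vertical. Since $S_\ell$ is one of these, the $21-m$ vertical ones form at most $m+1$ subchains.

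Let $v_i\in\Lambda'$ be the projection of one of these vertical spheres $S_i$, so that $-v_i^2=b_i-\sum_h(S_i\cdot E_h)^2$. If $i<s$, then $b_i=2$. If $i>s$, then $b_i=2+\one_{i=s+1}+\delta\one_{i=j}$ by \eqref{eq:PS}. In either case $-v_i^2\le2$, so $v_i$ involves at most two basis vectors. For adjacent spheres $v_i\cdot v_{i+1}\ge1$, so $v_i$ and $v_{i+1}$ share a basis vector. Hence a subchain of $r$ spheres involves at most $r+1$ basis vectors, and all of them together involve at most $(21-m)+(m+1)=22$.

So some basis vector of $\Lambda'$ is orthogonal to $A$ and to every vertical $S_i$. Lift it to a class $e\in F^\perp$ with $K\cdot e=-1$. Then $d(e)=0$ and $F\cdot(K-e)<0$, so $e$ is effective, with vertical components. Some component $\Sigma_1$ has $e\cdot\Sigma_1<0$. It is not $A$ or an $S_i$, and it is non-zero in $\Lambda$, so it is a $(-1)$-sphere. Thus $\Sigma_1$ and $e$ are vectors of square $-1$ in $\Lambda$ with negative product, so they agree in $\Lambda$. They have the same pairing with $K$, so $\Sigma_1=e$. The same argument applied to $F-e$ gives $\Sigma_2$. Disjointness follows from positivity of intersections.
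\end{proof}

We finish with the branched cover method of Rokhlin \cite{Ro} and Hsiang and Szczarba \cite{HS}. Let $Y$ be a closed simply connected $4$-manifold, and let $\Delta\subset Y$ be a connected oriented surface of genus $g$ whose class is divisible by $2$. The double cover $\tilde Y$ branched along $\Delta$ has $b_1=0$, Euler characteristic $2\chi(Y)-\chi(\Delta)$, and signature $2\sigma(Y)-\frac12\Delta^2$. So a maximal negative definite subspace of the anti-invariant part of $H_2(\tilde Y;\Q)$ has dimension
\begin{equation}\label{eq:beta}
\beta=b_2^-(Y)+g+\tfrac14\Delta^2 .
\end{equation}

Let $Y$ be obtained from $X'$ by smoothly blowing down $G_0,\dots,G_{\delta-1}$ in turn. Then $b_2^-(Y)=9-k+\ell-\delta=3k+10$. The image $\bar T$ of $T$ is still a chain of embedded spheres, with $\ell-s-1$ positive transverse nodes. Its class satisfies
\[
\bar T=T+\sum_{h<\delta}E_h=kF-2\Big(K-\sum_{h<\delta}E_h\Big),\qquad \bar T^2=-\ell-3+\delta=-4k-4 .
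\]
The spheres $S_i$ with $i\le s$ other than $G_1,\dots,G_\delta$ form a chain of $s-\delta$ spheres of square $-2$, disjoint from $\bar T$.

If $k$ is even, take the nodal surface $\bar T$. If $k$ is odd, take $\bar T\cup F_0$, where $F_0=\Sigma_1\cup\Sigma_2$ for $k=5$ and $F_0=F$ for $k\ge7$. Here we perturb $F_0$ slightly near $T$, where $J$ is integrable, so that it meets $\bar T$ in four positive transverse points away from all nodes. In each case the class of the nodal surface is divisible by $2$. Let $\Delta$ be the result of smoothing its nodes.

Over a small ball around a node, $\tilde Y$ is the Milnor fiber $w^2=xy-\epsilon$. This contains a sphere of square $-2$, which is anti-invariant because the ball has no second homology. The chain of $s-\delta$ spheres misses $\Delta$, so it lifts to two disjoint copies. The differences of corresponding spheres span an anti-invariant negative definite subspace of dimension $s-\delta$. These contributions lie in disjoint regions of $\tilde Y$, and
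\[
(\ell-s-1)+(s-\delta)=4k .
\]
So $\beta\ge4k$ plus the number of nodes on $F_0$. We compare this with \eqref{eq:beta}:
\[
\begin{array}{l|c|c|c|c}
 & g&\Delta^2&\beta&\text{lower bound for }\beta\\ \hline
k\ge6\text{ even}&0&-4k-4&2k+9&4k\\
k\ge7\text{ odd}&3&4-4k&2k+14&4k+4\\
k=5&3&-16&24&25
\end{array}
\]
Every row is a contradiction. So $P^2>0$, which proves \eqref{eq:P2} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Symplectic embeddings attaining the bounds}\label{sec:examples}

The proof above shows that equality in Theorem~\ref{thm:main}(1) requires $P^2=0$. This suggests looking for a ruled surface in which $T$ meets a fiber four times. We construct such surfaces algebraically, and we check positivity by the method of Lee and Park \cite{LP}.

\begin{lemma}\label{l:crit}
Let $Z$ be a smooth projective surface that contains a Wahl chain with $k:=K_Z^2+\ell>0$ and with $t_i<p/2$ for all $i>s$. Define $L$ and $T$ by \eqref{eq:LT}. Suppose there is an irreducible curve $A$ with $L\cdot A>0$ such that
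\[
2K_Z+T\equiv kF+Q,
\]
where $F$ is nef and $Q$ is an effective divisor supported on $A$ and the chain. Then $Z$ contracts to a projective surface $W$ with $K_W$ ample and $K_W^2=k$, whose singularities are the given Wahl singularity and possibly some Du Val points.
\end{lemma}

\begin{proof}
We have
\[
2L\equiv kF+Q+\sum_{i\le s}2a_iS_i+\sum_{i>s}(2a_i-1)S_i,
\]
and all the displayed coefficients of the $S_i$ are positive. So an irreducible curve $\Sigma$ other than $A$ and the $S_i$ has $L\cdot\Sigma\ge0$, with equality only if it is disjoint from the chain. In that case $K_Z\cdot\Sigma=0$. Since $L^2=k>0$, the Hodge index theorem shows that the curves with equality form negative definite configurations of $(-2)$-curves. Contract them and the chain \cite{Ar}. The pull-back of $K_W$ is $L$, so $K_W$ is ample by the Nakai-Moishezon criterion.
\end{proof}

By Proposition~\ref{p:smooth}, Theorem~\ref{thm:sharp} and the last sentence of Corollary~\ref{cor:T} follow from the two propositions below. We use the same name for a curve and its strict transforms.

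\subsection{Balls of length $6k+2$}

\begin{prop}
For $1\le k\le4$ there is a rational surface $Z$ that satisfies the hypotheses of Lemma~\ref{l:crit}, with $K_Z^2+\ell=k$, for the chain
\[
[\,2^{2k+1},\ k+3,\ 2^{3k-2},\ 3k+3,\ 2^{k},\ 2k+3\,].
\]
This is a Wahl chain of length $6k+2$. Its ball is $B_{p,q}$ with
\[
p=6k^3+12k^2+11k+2,\qquad q=3k^2+3k+1 .
\]
\end{prop}

\begin{proof}
Starting from $[4]$, apply the first move of \eqref{eq:moves} $3k-1$ times, the second $k+1$ times, and the first $2k+1$ times. This gives the chain, with $s=2k+1$. The solution of \eqref{eq:t} is $t_i=p-iq$ for $i\le s$, followed by
\[
3k,\ 3k-1,\ \dots,\ 2,\ 1,\ 3k+1,\ 6k+1,\ \dots,\ 3k^2+1,\ q .
\]
So $t_i\le q<p/2$ for $i>s$, and the sphere of square $-(3k+3)$ has $t_i=1$.

Let $\mathbb F$ be the Hirzebruch surface obtained by compactifying the line bundle $\mathcal O(k+2)$ over the $x$-line, with fiber coordinate $y$. Let $F$ be the fiber class. Let $\sigma_0$ and $\sigma_\infty$ be the zero and infinity sections, of squares $k+2$ and $-(k+2)$. Let $\Gamma\subset\mathbb F$ be the rational curve
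\[
x=u^2,\qquad y=f(u):=(u-1)^{3k-3}(u-2)^{k-1}\prod_{i=3}^{10-2k}(u-i).
\]
Since $k\le4$, the product has $8-2k\ge0$ factors, and $f$ has degree $2k+4$. So $\Gamma$ is disjoint from $\sigma_\infty$.

For real $u>0$ we have $|f(u)|<|f(-u)|$. Hence the parametrization is birational, and $\Gamma$ meets each fiber $x=i^2$, $1\le i\le 10-2k$, transversally in two distinct points. In particular $\Gamma$ is smooth where it meets $\sigma_0$. We have $\Gamma\equiv2\sigma_0$ and $K_{\mathbb F}\equiv-2\sigma_0+kF$. So $\Gamma^2=4k+8$, and $\Gamma$ has arithmetic genus $k+1$. Since $\Gamma\cdot F=2$, all singular points of $\Gamma$, including infinitely near ones, are double points.

Let $F_1$ and $F_4$ be the fibers over $x=1$ and $x=4$. Let $F_*$ be a fiber through a singular point of $\Gamma$; it differs from $F_1$ and $F_4$. Blow up as follows.
\begin{enumerate}
\item Resolve $\Gamma$ by $k+1$ blow-ups. Now $\Gamma^2=4$, and $F_*$ is a $(-1)$-curve disjoint from $\Gamma$.
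\item Separate $\Gamma$ from $\sigma_0$ by $2k+4$ blow-ups. Now $\Gamma^2=-2k$ and $\sigma_0^2=-(k+2)$. The fibers $F_1$ and $F_4$ have become chains of $3k-2$ and $k$ curves that run from $\sigma_\infty$ to $\sigma_0$. Each has squares $-1,-2,\dots,-2,-1$, and $\Gamma$ meets it once at each end. (For $k=1$, each is a single curve of square $0$ that meets $\Gamma$ twice.)
\item On the chain over $x=1$, blow up both points of $\Gamma$. On the chain over $x=4$, blow up the point of $\sigma_\infty$, and the point of $\Gamma$ on the end that meets $\sigma_0$. Both chains now consist of $(-2)$-curves. The first joins $\sigma_\infty$ to $\sigma_0$, and the second joins $\sigma_0$ to $\Gamma$. Also $\sigma_\infty^2=-(k+3)$ and $\Gamma^2=-(2k+3)$.
\item Blow up $F_*\cap\sigma_0$. Then, $2k$ more times, blow up the point where the newest exceptional curve meets $\sigma_0$. Call the last exceptional curve $A$. The other $2k$ exceptional curves, followed by $F_*$, form a chain $S_1,\dots,S_s$ of $(-2)$-curves. Here $S_1$ meets $A$, and $S_s=F_*$ meets $\sigma_\infty$. Now $\sigma_0^2=-(3k+3)$.
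\end{enumerate}
Let $Z$ be the result. The curves $S_1,\dots,S_s$, $\sigma_\infty$, the chain over $x=1$, $\sigma_0$, the chain over $x=4$, and $\Gamma$ form the required Wahl chain, in this order. We made $5k+10$ blow-ups, so $K_Z^2+\ell=8-(5k+10)+(6k+2)=k$. The curve $A$ meets the chain in $S_1$ and $\sigma_0$, so
\[
L\cdot A=1-\frac{(p-q)+1}{p}>0 .
\]

It remains to compute $2K_Z+T$. On $\mathbb F$, the divisor $T_0=\Gamma+\sigma_0+\sigma_\infty+F_1+F_4$ satisfies $2K_{\mathbb F}+T_0\equiv kF$. We follow this divisor through the blow-ups until it becomes $T$. Each blow-up in (1)--(3) is of one of two kinds. Either its center is a double point of the divisor, and the exceptional curve is not added. Or its center is a triple point, and the exceptional curve is added; this happens in (2) over $x=1$ and $x=4$. In both cases the class of twice the canonical divisor plus this divisor simply pulls back. Each blow-up in (4) is centered at a smooth point of the divisor, and adds the exceptional class once. Hence $2K_Z+T\equiv kF+Q$, with $Q$ effective and supported on $A,S_1,\dots,S_{s-1}$.
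\end{proof}

\subsection{The balls $B_{4k+3}$}

Here $T$ is a single curve that meets a fiber four times. We obtain it from a planar graph, in the spirit of the use of dessins d'enfants for curves on ruled surfaces \cite{De}. In this subsection $\mathfrak S_m$ is the symmetric group, $V\subset\mathfrak S_4$ is the Klein four-group, and $\HH$ is the upper half-plane.

\begin{lemma}\label{l:dessin}
For $k\ge1$ there is an irreducible rational curve $\Gamma\equiv-2K_{\mathbb F}+kF$ on a Hirzebruch surface $\mathbb F$, whose singularities are $k-1$ nodes and one point of the form $y^2=x^{4k+20}$.
\end{lemma}

\begin{proof}
Take a planar trivalent tree with six leaves, and attach a small loop at each leaf. Insert $k-1$ bigons into edges of the tree. This gives a trivalent graph in $S^2$ with $2k+8$ vertices. Its faces are six monogons, $k-1$ bigons, and one face with $4k+20$ sides.

The group $PSL_2(\Z)=\Z/2*\Z/3$ acts transitively on the half-edges. A stabilizer $H$ is torsion-free of index $6k+24$. The quotient $\HH/H$ is a sphere with one cusp for each face, and the width $w$ of a cusp is the number of sides of the face. The group $H$ is generated by loops around the cusps, with the single relation that their product is $1$.

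Reduction modulo $2$ gives a map $H\to PSL_2(\Z/2)\cong\mathfrak S_3$. It sends the six loops of width $1$ to transpositions, and the other loops to the identity. This map is onto. Otherwise its image would have order $2$, and $H$ would have index $2k+8$ in a subgroup whose cusps have widths $1$ and $2$. Every cusp of $H$ would then have width at most $4k+16$, which is false.

We lift this map to $\rho:H\to\mathfrak S_4=V\rtimes\mathfrak S_3$, sending the six loops to transpositions and the others to the identity. Each of the six transpositions lifts to a transposition in two ways, and the product of the lifts defines a homomorphism $(\Z/2)^6\to V$. So at least $16$ choices satisfy the relation. A subgroup of $\mathfrak S_4$ that maps onto $\mathfrak S_3$ is either $\mathfrak S_4$ or one of the four point stabilizers, and each stabilizer accounts for at most one choice. So we can choose $\rho$ to be onto.

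The modular function $\lambda$ maps $\HH$ to the moduli space of lines with four ordered points. The group $\mathfrak S_4$ acts on the universal family by relabeling. It acts on the base through $\mathfrak S_4/V\cong PSL_2(\Z/2)$, and $\lambda$ is equivariant. Pull the family back to $\HH$ and divide by $H$, acting through $\rho$. We obtain a $\C P^1$-bundle over $\HH/H$ that contains an unramified four-sheeted cover of the base, with monodromy $\rho$.

Near a cusp of width $w$, with local coordinate $x$, the cross-ratio of the four points degenerates to order $w/2$. The degeneration singles out a partition $\{y_1,y_2\}$, $\{y_3,y_4\}$ of the points. The monodromy preserves this partition, so after renumbering it is trivial or exchanges $y_1$ and $y_2$. Choose the fiber coordinate $y$ so that $y_3=1$, $y_4=\infty$ and $y_1+y_2=0$. Then $y_1^2$ is single-valued, and it equals $x^w$ times a unit. We use this coordinate to extend the bundle across the cusp.

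The result is a Hirzebruch surface $\mathbb F$. The closure $\Gamma$ of the four-sheeted cover is irreducible, since $\rho$ is onto. It is smooth over the cusps of width $1$, and it has one singularity $y^2=x^w$ over each other cusp. Its normalization has degree $4$ over the line, with six simple branch points, and so is rational. Hence $\Gamma$ has arithmetic genus $(k-1)+(2k+10)=3k+9$. Since $\Gamma\cdot F=4$, we can write $\Gamma\equiv-2K_{\mathbb F}+k'F$. This class has arithmetic genus $3k'+9$, so $k'=k$.
\end{proof}

\begin{prop}
For $1\le k\le4$ there is a rational surface $Z$ that satisfies the hypotheses of Lemma~\ref{l:crit}, with $K_Z^2+\ell=k$, for the chain $[2^{4k+1},4k+5]$ of the ball $B_{4k+3}$.
\end{prop}

\begin{proof}
Resolve the curve $\Gamma$ of Lemma~\ref{l:dessin} by $3k+9$ blow-ups at double points. On the resulting surface we still have $2K+\Gamma\equiv kF$, and
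\[
\Gamma^2=(32+8k)-4(3k+9)=-4k-4 .
\]
Over the point $y^2=x^{4k+20}$ lies a chain of $2k+10$ exceptional curves. The last of them is a $(-1)$-curve that meets $\Gamma$ transversally in two points. The others are $(-2)$-curves disjoint from $\Gamma$. Blow up one of these two points, and call the new exceptional curve $A$ and the new surface $Z$.

Since $k\le4$, we have $4k+1\le2k+10$. The last $4k+1$ curves of the chain, followed by $\Gamma$, form the chain $[2^{4k+1},4k+5]$. Here $p=4k+3$, $t_i=p-i$ and $T=\Gamma$. Thus $t_\ell=1<p/2$, and
\[
K_Z^2+\ell=8-(3k+10)+(4k+2)=k,\qquad 2K_Z+T\equiv kF+A .
\]
The curve $A$ meets the last two spheres of the chain, so $L\cdot A=1-3/p>0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sharp}. By Theorem~\ref{thm:main}(3), all of these examples have $b_2^+=1$.

\end{document}
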